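\documentclass[pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\vk}{{\bf k}}
\newcommand{\vo}{{\bf 0}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hn}{\hat{n}}

\begin{document}

\title{Optimal squeezing and its saturation in the weakly interacting Bose condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strongly the condensate mode is squeezed in the exact ground state of a weakly repulsive Bose gas. The gas lives on a lattice in two or more dimensions, at large filling $n$ and fixed $Un$. Its phase is selected by a field that may be as small as any inverse power of $n$. We prove an asymptotic formula for the amplitude-quadrature variance, with an error that is uniform up to the thermodynamic limit. In three dimensions the smallest variance in this range of fields is $\frac32(4N)^{-1/3}+I/n$ in vacuum units, where $I/n$ reduces to $2\sqrt{\pi na^3}$ for a long healing length. The squeezing therefore survives the thermodynamic limit but saturates, and the state is not one of minimum uncertainty. The variational $N^{1/3}$ law of Haque and Ruckenstein is recovered for one particular field and a bounded range of sizes. The squeezing of the density does not share the floor. The proof combines Lee-Yang inequalities with equations of motion in density and phase variables.
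\end{abstract}

\maketitle

\section{Introduction}

A Bose condensate is often pictured as a coherent state of one mode. Repulsion between the particles distorts this state much as a nonlinear medium distorts laser light, and it does so in two ways. Pairs of modes with opposite momenta are squeezed, which is the content of Bogoliubov's transformation \cite{Bog}. The condensate mode can also be squeezed by itself. The second effect is harder to quantify, because the quadratic theory gives the zero-momentum mode an infinite squeeze parameter. The answer depends on what cuts off this divergence.

Several answers have been proposed. Navez argued for macroscopic squeezing \cite{Navez}, and a squeezed condensate mode was found in calculations for trapped gases \cite{DCW}. Haque and Ruckenstein \cite{HR} used a squeezed coherent variational state and cut off the divergence at the lowest kinetic energy in the box. For $N$ particles of density $n$ and scattering length $a$, they found that the amplitude variance is reduced by the factor
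\begin{equation}\label{HRlaw}
e^{2|s_0|}\sim\sqrt{n^{1/3}a}\;N^{1/3},
\end{equation}
and that this reduction has no thermodynamic consequences. Two sources of noise are absent from such a state. In a single mode, the curvature of the circle $|c|={\rm const}$ limits how well number and amplitude can be squeezed together \cite{Kerr}. In an extended gas the depletion fluctuates, as computed in Bogoliubov theory by Giorgini, Pitaevskii and Stringari \cite{GPS}. Non-condensed modes are also known to limit dynamically generated spin squeezing \cite{Sinatra}.

Rigorous work has justified Bogoliubov's ground state, and with it the statistics of the depletion, in boxes comparable to the healing length \cite{Seiringer,BBCS,CRT}. Bogoliubov's spectrum has also been proved in boxes that grow slowly with the density \cite{DN}. In the thermodynamic limit, recent preprints prove condensation and Bogoliubov's formulas for the mean occupations of the dilute gas \cite{OpenAI}. Mean occupations do not determine a quadrature variance. For the lattice model used below, Ref.~\cite{Janowicz} bounds the energy, but obtains fluctuations only in an auxiliary Gaussian state. We know of no earlier result on the squeezing of the exact ground state that holds uniformly in the volume.

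This paper supplies such a result, for a lattice gas in a small field that selects the phase. We prove that the amplitude variance of the condensate mode is asymptotically a sum of three terms: the Bogoliubov variance, a curvature term and a depletion term. In three dimensions its minimum over the allowed fields is
\[
\tfrac32(4N)^{-1/3}+I/n
\]
times the vacuum variance, with an explicit constant $I$. The first term does not depend on the interaction, and it is smaller than the variance implied by Eq.~\eqref{HRlaw} by a factor of order $\sqrt{n^{1/3}a}$. The second term is a floor that does not decrease with $N$.

We also treat the nonzero momenta. The two-mode squeezing of the field quadratures saturates at the same floor. The density fluctuations follow Bogoliubov's formula at every momentum, including those at which they lie far below the floor.

Sec.~\ref{s:result} states the result and works out its scaling with system size. The proof occupies the next three Sections. Sec.~\ref{s:LY} derives a correlation inequality and a Ward identity that hold at any coupling. Sec.~\ref{s:dp} uses them to control the density and phase fluctuations. Sec.~\ref{s:depl} computes the noise of the depletion and completes the proof.

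\section{Exact ground state of the Bose gas in a symmetry-breaking field}\label{s:result}

We regularize the contact interaction on a periodic cubic lattice of $V=L^d$ sites, with $d\ge2$ and $L\ge3$:
\begin{equation}\label{H}
H=\sum_{\langle xy\rangle}(c_x-c_y)^\dag(c_x-c_y)
+\sum_x\Big[\frac U2\hn_x(\hn_x-1)-\mu\hn_x-h(c_x+c_x^\dag)\Big].
\end{equation}
Here $\hn_x=c_x^\dag c_x$, and the lattice spacing and hopping amplitude are one. We write the couplings as
\begin{equation}\label{param}
U=g/n,\qquad \mu=g-\eta,\qquad h=\eta\sqrt n,\qquad N=nV ,
\end{equation}
so that the mean-field amplitude is $\sqrt n$ and $\eta>0$ measures the field. We keep $g>0$ fixed and take $n$ large. In three dimensions $U=8\pi a$ to leading order, so the gas parameter $na^3$ is of order $n^{-2}$.

After fixing notation (Sec.~\ref{s:quad}), we state the variances (Sec.~\ref{s:var}) and draw the consequences for squeezing (Sec.~\ref{s:scal}).

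\subsection{Quadratures and Bogoliubov parameters}\label{s:quad}

Brackets denote expectations in the ground state $\Omega$ of $H$. We write $\av{A;B}=\av{AB}-\av A\av B$ and $\Delta(A)=\av{A^\dag;A}$. The quadratures are $X_x=(c_x+c_x^\dag)/2$ and $Y_x=(c_x-c_x^\dag)/2i$, and Fourier components are $A_\vk=V^{-1/2}\sum_xe^{-i\vk\cdot x}A_x$.

A coherent state has $4\Delta(X_\vk)=4\Delta(Y_\vk)=1$. The condensate mode is amplitude-squeezed if $4\Delta(X_\vo)<1$. For $\vk\ne-\vk$, $\Delta(X_\vk)$ is the variance of the mixed-mode quadrature of the pair $\pm\vk$ used in Ref.~\cite{HR}.

With $\epsilon_\vk=2\sum_i(1-\cos k_i)$, the Bogoliubov energy and squeezing factor are
\[
E_\vk=\sqrt{(\epsilon_\vk+\eta)(\epsilon_\vk+\eta+2g)},\qquad
S_\vk=\sqrt{\frac{\epsilon_\vk+\eta}{\epsilon_\vk+\eta+2g}} .
\]
We also need the two-phonon sum
\begin{equation}\label{Phi}
\Phi_\vk=\frac1{8V}\sum_{\vk'}\frac{(1-S_{\vk'}S_{\vk-\vk'})^2}{S_{\vk'}S_{\vk-\vk'}},
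\qquad
\Phi_\vo=\frac1V\sum_{\vk'}\frac{g^2}{2E_{\vk'}^2}.
\end{equation}
These sums run over all lattice momenta, including zero.

\subsection{Variances}\label{s:var}

\emph{Main result} --- Fix $d\ge2$, $g>0$ and $\nu>0$. There are constants $C$ and $n_*$, depending only on these, with the following property. Let $n\ge n_*$ and $\eps=n^{-1/2}(\ln n)^C$. For every $L$, every $\vk$ and every field in the range
\begin{equation}\label{window}
\max(n^{-\nu},V^{-2})\le\eta\le1,
\end{equation}
the exact ground state satisfies
\begin{align}
\big|4\Delta(X_\vk)-S_\vk-\Phi_\vk/n\big|&\le\eps\,(S_\vk+\Phi_\vo/n),\label{mainX}\\
\big|4S_\vo\,\Delta(Y_\vo)-1\big|&\le\eps,\label{mainY}\\
\big|\Delta(\hn_\vk)/n-S_\vk\big|&\le\eps\,S_\vk .\label{mainN}
\end{align}
Its mean density obeys $|\av{\hn_x}-n|\le(\ln n)^C$.

At $\vk=\vo$ the error in Eq.~\eqref{mainX} is a relative one. Since $L$ has no upper bound, the estimates pass to every thermodynamic limit point at fixed $n$ and $\eta$. The limit $\eta\to0$ at fixed $n$ is not covered.

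\subsection{Scaling with system size}\label{s:scal}

\emph{Condensate mode} --- Let $d=3$ and $\xi=S_\vo$. Let $n,L\to\infty$ and $\eta\to0$ in any way allowed by Eq.~\eqref{window}, and write $\simeq$ when a ratio tends to one. The zero-momentum term of $\Phi_\vo$ is $(1-\xi^2)^2/8V\xi^2$. The other terms form a Riemann sum of a function with an integrable $k^{-2}$ singularity. Hence
\begin{equation}\label{three}
4\Delta(X_\vo)\simeq\xi+\frac1{8N\xi^2}+\frac In,\qquad
I=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac{g^2}{2\epsilon_\vk(\epsilon_\vk+2g)} .
\end{equation}
These are the Bogoliubov, curvature and depletion terms. For $g\to0$ one has $I\simeq g^{3/2}/(8\sqrt2\,\pi)$, which gives $I/n\simeq2\sqrt{\pi na^3}$.

The sum of the first two terms is smallest at $\xi_*=(4N)^{-1/3}$, where it equals $\frac32\xi_*$. Suppose that $\nu>2$ and $L/n^{1/6}\to\infty$. The field corresponding to $\xi_*$ then exceeds $V^{-2}$. If it also exceeds $n^{-\nu}$, it is allowed. If it does not, then $\xi_*=o(1/n)$, and the choice $\eta=n^{-\nu}$ makes both terms $o(1/n)$. Fields that do not tend to zero give a variance of order one. Minimizing over the range \eqref{window} therefore gives
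\begin{equation}\label{opt}
\min_\eta\,4\Delta(X_\vo)\simeq\frac32(4N)^{-1/3}+\frac In .
\end{equation}
The first term dominates for $L\ll n^{2/3}$ and the second for $L\gg n^{2/3}$. In the thermodynamic limit the variance stays at $I/n$ throughout $n^{-\nu}\le\eta\ll n^{-2}$, however large $\nu$ is.

The cutoff of Ref.~\cite{HR} corresponds to $\eta\sim L^{-2}$. Then $1/\xi\sim\sqrt g\,L$, which is the right side of Eq.~\eqref{HRlaw}, and the curvature term is negligible. So Eq.~\eqref{HRlaw} holds for this field when $1\ll L\ll n$. It fails for $n\ll L\le n^{\nu/2}$, where the variance is $I/n$.

The uncertainty product follows from Eqs.~\eqref{mainX} and \eqref{mainY}:
\begin{equation}\label{product}
16\,\Delta(X_\vo)\Delta(Y_\vo)\simeq1+\frac{\Phi_\vo}{nS_\vo}.
\end{equation}
The variational state gives exactly one. The exact state gives $3/2$ at the optimal field when $n^{1/6}\ll L\ll n^{2/3}$, and a divergent value when $\eta\ll n^{-2}$.

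\emph{Nonzero-momentum modes} --- In the three-dimensional thermodynamic limit, for $\eta\ll k^2\ll1$, we have $S_\vk\simeq k/\sqrt{2g}$. Also $\Phi_\vk\simeq I$, because $1/S_\vk$ is square integrable. Thus
\[
4\Delta(X_\vk)\simeq\frac{k}{\sqrt{2g}}+\frac In,\qquad
\frac{\Delta(\hn_\vk)}n\simeq\frac k{\sqrt{2g}} .
\]
Amplitude and density are interchangeable in Bogoliubov theory. In the exact state they differ for $k\lesssim1/n$, and only the density continues to be squeezed further.

\emph{Two dimensions} --- In the thermodynamic limit $\Phi_\vo\simeq(g/16\pi)\ln(1/\eta)$ for small $\eta$. The variance now has a minimum at $\eta$ of order $n^{-2}$. For $\nu>2$ its value is $4\Delta(X_\vo)\simeq g\ln n/(8\pi n)$.

\section{Symmetry breaking and the Lee-Yang theorem}\label{s:LY}

The fields of interest are far smaller than the leading correction to the self-energy, which is of order $1/n$. We therefore need estimates that do not come from perturbation theory. In Sec.~\ref{s:zeros} we locate the zeros of a generating function. In Sec.~\ref{s:ineq} we bound all connected correlations by that of $Y$, and in Sec.~\ref{s:ward} the Ward identity gives the integral of the latter.

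The Hamiltonian is $\frac U2\sum_x\hn_x^2$ plus a polynomial of degree two in $c,c^\dag$. On a finite lattice it is thus self-adjoint with discrete spectrum. The powers of $H$ and of $\hat N=\sum_x\hn_x$ define the same space $\mathcal D$ of smooth vectors, with the same topology, and $c_x$, $c_x^\dag$ and $e^{-\tau H}$ are continuous on $\mathcal D$. By the Perron-Frobenius theorem, $\Omega$ is unique, positive in the occupation basis and invariant under the lattice symmetries. We subtract a constant so that $H\Omega=0$.

Space-time points are written $z=(x,\tau)$, and $\int dz=\sum_x\int d\tau$. For $\tau_1\ge\dots\ge\tau_r$ we define
\[
\av{A_1(\tau_1)\cdots A_r(\tau_r)}
=\av{\Omega|A_1e^{-(\tau_1-\tau_2)H}A_2\cdots e^{-(\tau_{r-1}-\tau_r)H}A_r|\Omega}.
\]
Other products are first sorted by time. Factors at equal times keep their written order.

\subsection{Zeros of the generating function}\label{s:zeros}

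A polynomial is called stable if it does not vanish when all its variables have positive imaginary part. Let each $\psi_i$ be either $c(z_i)$ or $-c^\dag(z_i)$. We show that the real polynomial
\begin{equation}\label{f}
f(t)=\Big\langle\prod_{i=1}^r(1+t_i\psi_i)\Big\rangle
\end{equation}
is stable. This is a bosonic version of the Lee-Yang theorem \cite{LY}. The argument uses standard operations on stable polynomials \cite{LS,BB,BBL}.

Represent $c_x^\dag$ by multiplication by $\zeta_x$, and $c_x$ by $\partial_x=\partial/\partial\zeta_x$. Let $\mathcal S$ consist of zero and the stable polynomials in $\zeta$ and $t$. By Hurwitz's theorem, $\mathcal S$ is closed under limits of bounded degree. A stable $P$ has ${\rm Im}(\partial_xP/P)\le0$ on the product of upper half-planes, as one sees by factoring it in $\zeta_x$. The following operations therefore preserve $\mathcal S$.

(i) The operators $1+t\partial_x$ and $1-t\zeta_x$, where $t$ is a new variable or, by a limit, a real constant. A zero would require $\partial_xP/P=-1/t$ or $\zeta_x=1/t$, and the imaginary parts have the wrong sign.

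(ii) The operators $e^{uc_y^\dag c_x}$ with $u>0$ and $y\neq x$, and $e^{u\hn_x}$ with $u$ real. They substitute $\zeta_x+u\zeta_y$ and $e^u\zeta_x$ for $\zeta_x$.

(iii) The operator $e^{-u\hn_x^2}$ with $u>0$. To see this, note that $v+\hn_x$ preserves $\mathcal S$ for $v>0$, since a zero would require $\partial_xP/P=-v/\zeta_x$. If $l$ bounds the degree, conjugation by $P\mapsto\zeta_x^lP(-1/\zeta_x)$ gives the same for $v-\hn_x$ with $v>l$. Hence $(1-u\hn_x^2/j)^j$ preserves $\mathcal S$ for large $j$, and so does its limit.

Let $H_0$ be $H$ without the term proportional to $h$. It preserves the finite-dimensional spaces of polynomials of bounded degree, so $e^{-\tau H_0}$ preserves $\mathcal S$ by the Lie product formula. For a polynomial $P$,
\[
\Big[e^{-\tau H_0/j}\prod_x\Big(1+\frac{\tau h}jc_x\Big)\Big(1+\frac{\tau h}jc_x^\dag\Big)\Big]^jP
\longrightarrow e^{-\tau H}P\quad\text{in }\mathcal D .
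\]
Indeed, the term of order $h^l$ converges to the corresponding Dyson term. In each seminorm it is bounded by $C^{l+1}/\sqrt{l!}$, uniformly in $j$, because $H_0$ is bounded below and $l$ insertions add at most $l$ particles.

The closure of $\mathcal S$ in $\mathcal D$, taken coefficient by coefficient in $t$, is thus preserved by $e^{-\tau H}$ and by the factors in Eq.~\eqref{f}. It contains $\Omega$, which is proportional to $\lim_{\tau\to\infty}e^{-\tau H}1$. Applying the factors and letting the final time tend to infinity shows that it contains $f(t)\Omega(\zeta)$. Convergence in norm implies locally uniform convergence in $\zeta$. Since $f(0)=1$, Hurwitz's theorem shows that $f$ is stable.

\subsection{Correlation inequality}\label{s:ineq}

That Lee-Yang zeros constrain cumulants is an idea of Newman and Dunlop \cite{Newman}. We need a version for two separated groups of points. It rests on a theorem of Borcea and Br\"and\'en (Theorem 1.13 of Ref.~\cite{BB}, based on Ref.~\cite{HV}): every real stable polynomial in two variables equals $\pm\det(A_0+s_1A_1+s_2A_2)$, with $A_0$ symmetric and $A_1,A_2$ positive semidefinite.

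Let $\kappa$ denote the joint cumulants of the $\psi_i$, extended multilinearly to vectors, and let $\gamma(v,v')=-\kappa(v,v')$. For vectors $v,v'$ with nonnegative entries, Eq.~\eqref{f} with repeated factors shows that
\[
f_j(s_1,s_2)=\Big\langle\prod_i\big[1+(s_1v_i+s_2v_i')\psi_i/j\big]^j\Big\rangle
\]
is real stable. In its determinantal representation $A_0$ is invertible, since $f_j(0,0)=1$. Put $T_{ab}=A_a^{1/2}A_0^{-1}A_b^{1/2}$ for $a,b\in\{1,2\}$.

A derivative of $\ln f_j$ of order $l$ at the origin is $\pm(l-1)!$ times an average of traces ${\rm tr}\,T_{a_1a_2}T_{a_2a_3}\cdots T_{a_la_1}$. The second derivatives are $-\|T_{ab}\|_{\rm HS}^2$. In a mixed derivative, every trace contains at least two off-diagonal factors. We bound each factor by its Hilbert-Schmidt norm and let $j\to\infty$, so that the derivatives converge to cumulants. This gives $\gamma(v,v')\ge0$ and
\begin{equation}\label{cum}
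|\kappa(v,\dots,v,v',\dots,v')|\le(l-1)!\;\bar\gamma^{\,l/2-1}\,\gamma(v,v').
\end{equation}
Here there are $l$ arguments, both vectors occur, and $\bar\gamma$ is the largest of $\gamma(v,v)$, $\gamma(v,v')$ and $\gamma(v',v')$.

Now define
\[
b_x=c_x-\sqrt n,\qquad D=\av{b_x^\dag b_x},\qquad K(z)=4\av{Y(z)Y(0)} .
\]
We have $\av Y=0$ because $\Omega$ is real. Since $2iY=c-c^\dag$, the function $K$ is a sum of four nonnegative terms $-\av{\psi;\psi'}$. Hence $\gamma_{ij}=-\av{\psi_i;\psi_j}$ obeys $0\le\gamma_{ij}\le K(z_i-z_j)$. The Schwarz inequality also gives $\gamma_{ij}\le D+1$ and $|\av b|\le\sqrt D$.

Suppose that
\begin{equation}\label{boot}
D\le D_0
\end{equation}
for some constant $D_0$. We remove this assumption in Sec.~\ref{s:amp}. Polarize Eq.~\eqref{cum} separately in $v$ and $v'$, which requires only vectors with entries $0$ and $1$. A cumulant of two nonempty groups of points is then at most a constant times the sum of the $\gamma_{ij}$ that join the groups.

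Let $F$ and $F'$ be products of $b$ and $b^\dag$ at points $z_i$ and $z_j'$. In the cumulant expansion of $\av{F;F'}$, every term has a block that meets both products. Therefore
\begin{equation}\label{apriori}
|\av F|\le C,\qquad |\av{F;F'}|\le C\sum_{i,j}K(z_i-z_j'),
\end{equation}
where $C$ depends only on $D_0$ and the number of factors.

\subsection{$U(1)$ Ward identity}\label{s:ward}

Only the field breaks number conservation, so $H\hat N\Omega=-2ih\sum_xY_x\Omega$. With $H^{-1}$ taken on the complement of $\Omega$, and $y$ any site,
\[
\int dz\,K(z)=8\sum_x\av{Y_yH^{-1}Y_x}=\frac{4i}h\av{Y_y\hat N}
=\frac{2i}h\av{[Y_y,\hat N]}=\frac{2\av{c_y}}h .
\]
The third equality uses the reality of $\Omega$. For $n\ge D_0$ it follows that
\begin{equation}\label{ward}
\int dz\,K(z)\le4/\eta .
\end{equation}
This is a crude bound, but it does not depend on the volume. An expansion carried to sufficiently high order can compensate for the factor $1/\eta$.

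\section{Squeezing in density and phase variables}\label{s:dp}

We now pass to the density and phase variables of Refs.~\cite{Popov,MC}, in which the interaction is weak at long distances. Sec.~\ref{s:fields} constructs them and Sec.~\ref{s:eom} gives their equation of motion. Sec.~\ref{s:inv} shows that phase-invariant quantities have summable correlations, and Sec.~\ref{s:amp} deduces the two-point functions. Combining equations of motion, correlation inequalities and a continuity argument is a strategy due to Brydges, Fr\"ohlich and Sokal \cite{BFS}.

Put $\lam=n^{-1/2}$ and $m=\sqrt\eta$. The range \eqref{window} says that $\lam^\nu\le m\le1$ and $Vm\ge1$. From here on $A\lesssim B$ means $|A|\le C(\ln n)^CB$, and $O(\eps)$ means $\lesssim\lam$. Constants may depend on $d,g,\nu,D_0$ and on the number of factors in a product, which will always be bounded in terms of $\nu$. They never depend on $n$, $L$, $\eta$, momenta or positions.

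\subsection{Fields and excitation Hamiltonian}\label{s:fields}

There is no exact phase operator, but a polynomial approximation suffices. On one site let $q^0=b+b^\dag$ and $p^0=(b-b^\dag)/2i$, so that $[q^0,p^0]=i$. Consider formal power series in $\lam$ whose coefficients are polynomials in $b,b^\dag$. The series
\[
\Theta(b)=\lam^{-1}\big(e^{i\lam p^0}\sqrt{1+\lam q^0}-1\big)
\]
satisfies $[\Theta(b),\Theta(b)^\dag]=1$, since $e^{i\lam p^0}q^0e^{-i\lam p^0}=q^0+\lam$. So $\Theta$ extends to a $*$-homomorphism of the algebra of series. It is the identity modulo $\lam$, and is therefore invertible. The Hermitian series $q=\Theta^{-1}(q^0)$ and $p=\Theta^{-1}(p^0)$ obey
\begin{equation}\label{polar}
[q,p]=i,\qquad c=\sqrt n\,e^{i\lam p}\sqrt{1+\lam q},\qquad
q=\lam(\hn-n)=b+b^\dag+\lam b^\dag b .
\end{equation}

We fix an integer $M\ge5\nu+2$ and truncate $p$ modulo $\lam^M$. Then $q$ and $p$ are well-defined polynomials in $b,b^\dag$, and Eq.~\eqref{apriori} applies to their products. Every formal identity, once truncated, is an operator identity up to terms $\lam^MR$. Here and below, $R$ denotes a local polynomial in $b,b^\dag$ with bounded coefficients.

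We call $q_x$, $p_x$ and $p_{x+e_i}-p_x$ \emph{legs}, and denote a general leg by $\phi$. The legs $q_x$ and $p_{x+e_i}-p_x$ are unchanged by a uniform shift of the phase. We call them \emph{invariant} and denote them by $\chi$. A \emph{word} is a product of legs at arbitrary space-time points. It is invariant if all its legs are.

Up to a constant, Eqs.~\eqref{H} and \eqref{param} give
\begin{equation}\label{Hb}
H=\sum_{\langle xy\rangle}(b_x-b_y)^\dag(b_x-b_y)
+\sum_x\Big[\frac U2(\hn_x-n)^2-\frac U2\hn_x+\eta B_x\Big],\qquad B_x=b_x^\dag b_x .
\end{equation}
The hopping term involves only invariant legs, because
$c_x^\dag c_y=n\sqrt{1+\lam q_x}\,e^{i\lam(p_y-p_x)}\sqrt{1+\lam q_y}$. Expanding in $\lam$, we obtain
\begin{gather}
B_x=p_x^2+\tfrac14q_x^2-\tfrac12+\lam\,\cU_x+\lam^MR_x,\label{B}\\
H={\rm const}+H_2+\lam\sum_x(\cV_x+\eta\,\cU_x)+\lam^M\sum_xR_x,\label{Hexp}\\
H_2=\sum_\vk\Big[(\epsilon_\vk+\eta)\,p_\vk^\dag p_\vk+\tfrac14(\epsilon_\vk+\eta+2g)\,q_\vk^\dag q_\vk\Big].\nonumber
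\end{gather}
Here $\cV_x$ is a polynomial in invariant legs near $x$, and $\cU_x$ is a polynomial in $q_x,p_x$. Both have bounded coefficients. The only interaction that sees the phase itself carries the factor $\eta$.

\subsection{Propagators and equation of motion}\label{s:eom}

Let $G_{\phi\phi'}(z)$ be the two-point functions of $H_2$ for exactly canonical fields. Their spatial Fourier transforms are
\[
\hat G_{qq}=S_\vk e^{-E_\vk|\tau|},\qquad
\hat G_{pp}=\frac{e^{-E_\vk|\tau|}}{4S_\vk},\qquad
\hat G_{qp}=-\hat G_{pq}=\frac i2\,{\rm sgn}(\tau)\,e^{-E_\vk|\tau|},
\]
with ${\rm sgn}(0)=1$. Those of the gradient legs follow by linearity. We write $\|\cdot\|_r$ for the $L^r$ norm in space-time, and $|\cdot|_r$ for the $\ell^r$ norm in space at fixed $\tau$. The bounds we need are
\begin{gather}
|G_{\phi\phi'}(z)|\le C,\qquad \|G_{\chi\phi}\|_2\le C,\label{G1}\\
\|G_{\chi\chi'}\|_1\lesssim1,\qquad\|G_{\chi\phi}\|_1\lesssim m^{-1},\qquad\|G_{\phi\phi'}\|_1\lesssim m^{-2},\label{G2}\\
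\sup_\tau|G_{\chi\phi}|_1\lesssim1,\qquad\sup_\tau|G_{\phi\phi'}|_1\lesssim m^{-1},\label{G3}\\
\sup_\tau|G_{\phi\phi'}|_2\lesssim\sqrt{\Phi_\vo},\qquad\int d\tau\,|G_{\chi\phi}|_2\lesssim\sqrt{\Phi_\vo}.\label{G4}
\end{gather}
The order of the two indices is immaterial.

To prove them, note that $E_\vk$ and $S_\vk$ are comparable to $k+m$. Let $j=1,0,-1$ for $G_{\chi\chi'}$, $G_{\chi\phi}$, $G_{\phi\phi'}$ respectively. Then a momentum derivative of order $l$ of $\hat G$ is bounded by $C_l(k+m)^{j-l}e^{-C^{-1}(k+m)|\tau|}$. Equation~\eqref{G1} follows from $V^{-1}\sum_\vk E_\vk^{-1}\le C(1+1/Vm)$, which holds for $d\ge2$.

For the $\ell^1$ bounds we work on the infinite lattice, since periodization cannot increase this norm. Split the Brillouin zone smoothly into the region $k\le Cm$ and dyadic shells. By integration by parts, the piece at scale $u$ has a kernel bounded by $Cu^{j+d}(1+u|x|)^{-d-1}e^{-u|\tau|/C}$. Thus $|G|_1\le C\sum_uu^je^{-u|\tau|/C}$, summed over dyadic $u$ between $m$ and a constant. This gives Eqs.~\eqref{G2} and \eqref{G3}.

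The first bound in Eq.~\eqref{G4} is Parseval's identity. Parseval's identity also gives
$|G_{\chi\phi}|_2^2\le C[V^{-1}+(1+|\tau|)^{-d}]e^{-m|\tau|/C}$.
The second bound follows from this and from $\Phi_\vo\ge(1+1/Vm^2)/C$.

Next let $F$ be a word with legs $\phi_j(z_j)$, and let $F_{\hat\jmath}$ be $F$ with its $j$th leg deleted. For $\phi=q,p$, the functions $\av{\phi(z)F}$ are bounded in $\tau$. They solve the linear equations of motion of $H_2$, with a source $\av{[H-H_2,\phi](z)F}$ and with commutator jumps at the times $\tau_j$. Since every $E_\vk$ is positive, the bounded solution is unique. It is given by the Schwinger-Dyson equation
\begin{equation}\label{SD}
\av{\phi(z)F}=\sum_jG_{\phi\phi_j}(z-z_j)\av{F_{\hat\jmath}}
-\lam\sum_\chi\int dw\,G_{\phi\chi}(z-w)\av{\cV_\chi(w)F}
-\lam\eta\sum_{\phi'=q,p}\int dw\,G_{\phi\phi'}(z-w)\av{\cU_{\phi'}(w)F}.
\end{equation}
Here $\cV_\chi(w)$ is the sum of the terms obtained from $\sum_x\cV_x$ by deleting one occurrence of $\chi(w)$, and $\cU_{\phi'}$ is defined likewise. We always apply Eq.~\eqref{SD} to the leftmost leg, which agrees with the convention ${\rm sgn}(0)=1$.

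The terms $\lam^MR$ in Eq.~\eqref{Hexp} and in $[q,p]$ add two kinds of \emph{remainder} to Eq.~\eqref{SD}. One is like the last term, with $\lam^MR$ in place of $\lam\eta\,\cU_{\phi'}$. The other is like the first term, with the $j$th leg replaced by $\lam^MR$ instead of being deleted. We do not display remainders and never expand them further. Each time they occur they are bounded directly from Eq.~\eqref{apriori}, at a cost of at most $m^{-4}$. Our choice of $M$ gives $\lam^Mm^{-4}\le\lam^2m$, which is below every error that we keep.

\subsection{Correlations of invariant words}\label{s:inv}

Let $P$ be an invariant word and $P^w$ its translate by $w$. We claim that, for every word $F$,
\begin{equation}\label{red}
\av{P^wF}=a_P\av F
+\int d\omega\sum_jG_{\chi\phi_j}(w+u-z_j)\av{Q^wF_{\hat\jmath}}
+m\int d\omega'\,\av{Q^wF}.
\end{equation}
Here $\omega$ and $\omega'$ are complex measures on the choice of an invariant leg $\chi$, a shift $u$ and a word $Q$ of bounded length. The number $a_P$ and both total variations are $\lesssim1$. None of these objects depends on $w$ or $F$.

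To see this, apply Eq.~\eqref{SD} to the first leg of $P^w$. There are four kinds of term.

(i) The leg contracts with a leg of $F$. We stop and put the term in $\omega$.

(ii) It meets a vertex $\cU$. The weight is $\lam\eta\|G_{\chi\phi}\|_1\lesssim m$. We stop and put the term in $\omega'$.

(iii) It contracts with another leg of $P^w$. This leaves a shorter invariant word with a bounded coefficient.

(iv) It meets a vertex $\cV$. This leaves a new invariant word, with weight $\lam\|G_{\chi\chi'}\|_1\lesssim\lam$.

In cases (iii) and (iv) we repeat the step. An empty word contributes to $a_P$. A term that has passed $M$ times through case (iv) has weight $\lesssim\lam^M$, and we count it as a remainder. The procedure ends after a bounded number of steps, and it commutes with translations. This proves Eq.~\eqref{red}. Its remainders resemble the last two terms, with total weight $\lesssim\lam^M/m$ and with general products of $b,b^\dag$ in place of words.

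It follows that, for any two words,
\begin{equation}\label{L1}
\int dw\,|\av{P^w;F}|\lesssim
\begin{cases}
m^{-2}&\text{in general},\\
m^{-1}&\text{if one of them is invariant},\\
1&\text{if both are invariant}.
\end{cases}
\end{equation}
The first line is Eq.~\eqref{apriori} combined with Eq.~\eqref{ward}. For the other two, translation invariance lets us assume that $P$ is invariant. Subtract from Eq.~\eqref{red} the same equation for the empty word, multiplied by $\av F$. The term $a_P$ cancels. The $\omega$ term integrates to $\lesssim\sum_j\|G_{\chi\phi_j}\|_1$, which has the stated size by Eq.~\eqref{G2}. The $\omega'$ term is $m$ times an integral covered by the preceding line. The remainders contribute $\lesssim\lam^Mm^{-3}$.

\subsection{Quasiparticle amplitudes and two-point functions}\label{s:amp}

Define the quasiparticle annihilator
\[
\beta_\vk=\frac{q_\vk}{2\sqrt{S_\vk}}+i\sqrt{S_\vk}\,p_\vk .
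\]
Up to remainders, $[\beta_\vk,\beta_\vk^\dag]=1$ and $[H_2,\beta_\vk]=-E_\vk\beta_\vk$. We thus have the pull-through identity
\[
(H+E_\vk)\beta_\vk\Omega=-\lam W_\vk\Omega,\qquad
W_\vk=\Big[\beta_\vk,\sum_x(\cV_x+\eta\,\cU_x)\Big].
\]
The commutator of $\beta_\vk$ with an invariant leg is at most $C\sqrt{E_\vk/V}$. With any leg it is at most $C/\sqrt{E_\vk V}$. Since $\eta\le CmE_\vk$, the operator $W_\vk/\sqrt{E_\vk}$ is a bounded combination of the Fourier components of $\cV_\chi$ and $m\,\cU_\phi$.

Project onto the complement of $\Omega$ and use $(H+E_\vk)^2\ge4E_\vk H$. By the Schwarz inequality and Eq.~\eqref{L1},
\begin{equation}\label{beta}
\Delta(\beta_\vk)\le\frac{\lam^2}{4E_\vk}\int_0^\infty d\tau\,\av{W_\vk^\dag(\tau);W_\vk(0)}\lesssim\lam^2 .
\end{equation}
The remainders contribute $\lesssim\lam^{2M}m^{-4}$. Consequently $\Delta(\beta_\vk^\dag)=1+O(\eps^2)$. Now $q_\vk=\sqrt{S_\vk}(\beta_\vk+\beta_{-\vk}^\dag)$ and $p_\vk=(\beta_\vk-\beta_{-\vk}^\dag)/(2i\sqrt{S_\vk})$. Hence, for all $\vk$ and $\phi,\phi'\in\{q,p\}$,
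\begin{equation}\label{two}
\av{\phi_\vk^\dag;\phi'_\vk}=\hat G_{\phi\phi'}(\vk,0)\,[1+O(\eps)] .
\end{equation}
Since $q=\lam(\hn-n)$ exactly, this contains Eq.~\eqref{mainN}.

For the means we use Eq.~\eqref{SD} with the empty word. We have
\begin{equation}\label{zero}
\int dw\,G_{p\chi}(w)=0,
\end{equation}
because $G_{pq}$ is odd in time and a lattice gradient sums to zero. Equation~\eqref{G2} then gives $\av q,\av p=O(\eps)$. The first of these is the asserted bound on the mean density.

\emph{Removing the assumption on $D$} --- Equations~\eqref{B} and \eqref{two} show that Eq.~\eqref{boot} implies
\[
D\le\frac1{4V}\sum_\vk\big(S_\vk+S_\vk^{-1}\big)+O(\eps)\le D_1+O(\eps),
\]
where $D_1$ depends only on $d$ and $g$. Choose $D_0=D_1+2g+1$. For large $n$, the bound $D\le D_0$ then implies $D\le D_0-\frac12$, throughout the range \eqref{window}.

The expression \eqref{Hb} has expectation zero in the coherent state annihilated by all $b_x$. In the ground state, therefore, $\eta D\le\frac U2\av{\hn_x}\le g+UD$. At $\eta=1$ and $U\le\frac12$ this gives $D\le2g$. At fixed $n$ and $L$, $D$ is continuous in $\eta$, because the ground state is simple and isolated. It cannot reach $D_0$ as $\eta$ is lowered through the range \eqref{window}. So Eq.~\eqref{boot} holds there, and all the estimates above are unconditional.

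\emph{The phase quadrature} --- We have $Y_x=p_x+\lam R_x$ with $R_x$ on the site $x$. By Eq.~\eqref{apriori},
\[
|K(x,0)-4\av{p(x,0);p(0)}|\le C\lam\,K(x,0).
\]
Sum over $x$ and absorb the right side. As $\sum_xK(x,0)=4\Delta(Y_\vo)$, Eq.~\eqref{two} gives Eq.~\eqref{mainY}. Taking the $\ell^2$ norm instead gives $|K(\cdot,0)|_2\le C\sqrt{\Phi_\vo}$. The spectral representation shows that $0\le\hat K(\vk,\tau)\le\hat K(\vk,0)$, and $K$ is nonnegative. Hence
\begin{equation}\label{K}
\sup_\tau|K|_1\le C/m,\qquad\sup_\tau|K|_2\le C\sqrt{\Phi_\vo}.
\end{equation}

\section{Noise of the depletion}\label{s:depl}

The last identity in Eq.~\eqref{polar} expresses the amplitude exactly through the density and the depletion:
\begin{equation}\label{split}
2X_x=2\sqrt n+q_x-\lam B_x .
\end{equation}
We still need $\Delta(B_\vk)$. This is a four-point function summed over the whole volume, and the bound $C/m$ from Eq.~\eqref{K} is too weak. We improve it in Sec.~\ref{s:resp} and evaluate the variance in Sec.~\ref{s:final}.

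\subsection{Covariance with the depletion}\label{s:resp}

Fix $\vk$. For a word $F$ define
\[
\delta(F)=\sum_ye^{-i\vk\cdot y}\av{F;B(y,0)} .
\]
Let $\delta_r$ be the supremum of $|\delta(F)|$ over all words of at most $r$ legs, at arbitrary positions. Equations~\eqref{apriori} and \eqref{K} give $\delta_r\le C/m$, and the same bound holds for general products of $b,b^\dag$. We shall prove that
\begin{equation}\label{goal}
\delta_r\lesssim\Phi_\vo .
\end{equation}

Expand $B$ by Eq.~\eqref{B}, and let $B_q$ and $B_p$ be the polynomials obtained by deleting one leg $q$ or $p$. Apply Eq.~\eqref{SD} to $\av{\phi(z)FB(y,0)}$ and subtract $\av B$ times the equation for $\av{\phi(z)F}$. Multiplying by $e^{-i\vk\cdot y}$ and summing, we get
\begin{multline}\label{SDd}
\delta(\phi(z)F)=\sum_jG_{\phi\phi_j}(z-z_j)\,\delta(F_{\hat\jmath})+\sigma_\phi(z;F)\\
-\lam\sum_\chi\int dw\,G_{\phi\chi}(z-w)\,\delta(\cV_\chi(w)F)
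-\lam\eta\sum_{\phi'}\int dw\,G_{\phi\phi'}(z-w)\,\delta(\cU_{\phi'}(w)F).
\end{multline}
The contractions with $B$ are collected in the source
\[
\sigma_\phi(z;F)=\sum_ye^{-i\vk\cdot y}\sum_{\phi'=q,p}G_{\phi\phi'}\big(z-(y,0)\big)\av{FB_{\phi'}(y,0)} .
\]

\emph{The source} --- Write $\av{FB_{\phi'}}=\av F\av{B_{\phi'}}+\av{F;B_{\phi'}}$. The operators $q$ and $B$ are real and symmetric, and $\Omega$ is real, so
\begin{equation}\label{qB}
\av{[q_x,B_x]}=0 .
\end{equation}
Since $[q,B]=iB_p+\lam^MR$, the mean $\av{B_p}$ is a remainder. The disconnected part is then bounded by $C|\hat G_{\phi q}(\vk,\tau)|$. This is at most $C$ in general, and at most $CE_\vk e^{-E_\vk|\tau|}$ for invariant $\phi$. The connected part is bounded by $C\sum_{\phi'}|G_{\phi\phi'}|_2\sqrt{\Phi_\vo}$, by Eqs.~\eqref{apriori} and \eqref{K}. Using Eq.~\eqref{G4}, we conclude that
\begin{equation}\label{source}
\sigma_\phi(z;F)\lesssim\Phi_\vo,\qquad
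|\sigma_\chi(z;F)|\le s(\tau)\quad\text{with}\quad\int d\tau\,s(\tau)\lesssim\Phi_\vo .
\end{equation}
The function $s$ does not depend on the positions of the legs of $F$.

\emph{The vertex terms} --- Let $\phi(z)F$ have at most $r$ legs. Below, $r'$ is a length that depends only on $r$, $M$ and $d$. The last term of Eq.~\eqref{SDd} is $\lesssim\lam\,\delta_{r'}$ by Eq.~\eqref{G2}.

The $\cV$ term needs more care, because $\|G_{p\chi}\|_1$ is large. For each invariant word $P$ in $\cV_\chi$, treat Eq.~\eqref{red} as we treated Eq.~\eqref{SD}. This gives
\[
\delta(P^wF)=a_P\,\delta(F)
+\int d\omega\Big[\sum_jG_{\chi'\phi_j}(w+u-z_j)\,\delta(Q^wF_{\hat\jmath})+\sigma_{\chi'}(w+u;Q^wF)\Big]
+m\int d\omega'\,\delta(Q^wF).
\]
Multiply by $G_{\phi\chi}(z-w)$ and integrate over $w$. We bound the four terms in turn.

(i) The first vanishes for $\phi=p$, by Eq.~\eqref{zero}. For invariant $\phi$ it is $\lesssim\|G_{\phi\chi}\|_1\,\delta_{r'}\lesssim\delta_{r'}$.

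(ii) The second is $\lesssim\sum_j\|G_{\phi\chi}\|_2\|G_{\chi'\phi_j}\|_2\,\delta_{r'}\lesssim\delta_{r'}$, by Eq.~\eqref{G1}.

(iii) The third is $\lesssim\sup_\tau|G_{\phi\chi}|_1\int s\,d\tau\lesssim\Phi_\vo$, by Eqs.~\eqref{G3} and \eqref{source}.

(iv) The fourth is $\lesssim m\|G_{\phi\chi}\|_1\,\delta_{r'}\lesssim\delta_{r'}$, by Eq.~\eqref{G2}.

The remainders, here and in Eq.~\eqref{SDd}, contribute $\lesssim\lam^Mm^{-3}$. This follows from Eqs.~\eqref{G2} and \eqref{G3} and the bound $C/m$ on $\delta$. We have shown that
\begin{equation}\label{step}
\delta(\phi(z)F)-\sum_jG_{\phi\phi_j}(z-z_j)\,\delta(F_{\hat\jmath})-\sigma_\phi(z;F)
\lesssim\lam\,(\Phi_\vo+\delta_{r'}).
\end{equation}

In particular $\delta_r\lesssim\delta_{r-2}+\Phi_\vo+\lam\delta_{r'}$, with $\delta_{-1}=\delta_0=0$. Induction on $r$ gives $\delta_r\lesssim\Phi_\vo+\lam\delta_{r'}$. Iterate this inequality $j\ge\nu$ times, and use the bound $C/m$ on the last term. Then $\delta_r\lesssim\Phi_\vo+\lam^j/m\lesssim\Phi_\vo$, which is Eq.~\eqref{goal}.

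\subsection{Inferences on quadrature squeezing}\label{s:final}

By translation invariance and Eqs.~\eqref{B} and \eqref{goal},
\[
\Delta(B_\vk)=\delta(B(0))=\delta(p(0)^2)+\tfrac14\delta(q(0)^2)+O(\eps)\Phi_\vo .
\]
Equation~\eqref{step} replaces $\delta(\phi(0)^2)$ by $\sigma_\phi(0;\phi(0))$, with an error of the same size. The disconnected part of this source is $O(\eps)$, since $\av\phi=O(\eps)$.

In the connected part we substitute $B_p=2p+\lam R$ and $B_q=q/2+\lam R$. We then replace each exact covariance by $G$, using Eq.~\eqref{two}. By Eqs.~\eqref{G4} and \eqref{K}, both steps cost $O(\eps)\Phi_\vo$. The result is
\begin{align}
\Delta(B_\vk)&=\sum_ye^{-i\vk\cdot y}\Big[2G_{pp}^2+\tfrac12G_{pq}^2+\tfrac12G_{qp}^2+\tfrac18G_{qq}^2\Big](y,0)+O(\eps)\Phi_\vo\nonumber\\
&=\frac1V\sum_{\vk'}\Big[\frac1{8S_{\vk'}S_{\vk-\vk'}}-\frac14+\frac{S_{\vk'}S_{\vk-\vk'}}8\Big]+O(\eps)\Phi_\vo
=\Phi_\vk+O(\eps)\Phi_\vo .\label{varB}
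\end{align}

It remains to bound the covariance of the two fluctuating terms in Eq.~\eqref{split}. We write
\[
\av{q_\vk^\dag;B_\vk}=\sqrt{S_\vk}\,\Big(\av{[\beta_{-\vk},B_\vk]}+\av{B_\vk;\beta_{-\vk}}+\av{\beta_\vk^\dag;B_\vk}\Big).
\]
The $q$ part of the commutator vanishes by Eq.~\eqref{qB}, and the $p$ part is at most $C\sqrt{S_\vk}$. The other two terms are $\lesssim\lam\sqrt{\Phi_\vo}$, by the Schwarz inequality and Eqs.~\eqref{beta} and \eqref{goal}. Hence
\[
\lam\av{q_\vk^\dag;B_\vk}\lesssim\lam S_\vk+\lam^2\sqrt{S_\vk\Phi_\vo}\lesssim\lam\,(S_\vk+\lam^2\Phi_\vo).
\]
Finally, Eq.~\eqref{split} gives
\[
4\Delta(X_\vk)=\Delta(q_\vk)-2\lam\,{\rm Re}\av{q_\vk^\dag;B_\vk}+\lam^2\Delta(B_\vk).
\]
Inserting Eqs.~\eqref{two} and \eqref{varB} yields Eq.~\eqref{mainX}. This completes the proof of the main result.

\section{Discussion}

We have computed the squeezing of the exact ground state of the weakly interacting lattice Bose gas, with errors that are uniform in the volume. In three dimensions the best amplitude variance of the condensate mode first falls as $\frac32(4N)^{-1/3}$ and then saturates at $I/n$. Equation~\eqref{split} explains the saturation. The amplitude is the difference of the density and the depletion. A weaker field squeezes the density further, but it does not reduce the noise of the depletion.

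The separate terms of Eq.~\eqref{three} have precedents. The first is the variance of Ref.~\cite{HR}, with a physical field in place of the cutoff. The competition between the first two is familiar from single-mode optics \cite{Kerr}. The third is the Bogoliubov value of the condensate number variance per particle \cite{GPS}. That phase fluctuations feed the amplitude at second order is also well known \cite{PP}, and Eq.~\eqref{mainX} is what a one-loop calculation in density and phase variables would suggest. What is established here is that this formula holds for the exact state, with no correction of the same order, up to infinite volume and far below the field $\eta\sim n^{-2}$ at which the floor takes over.

The results bear on the picture of Ref.~\cite{HR} in two ways. Its interpretation of pair squeezing as density squeezing is confirmed by Eq.~\eqref{mainN}. Its description of the condensate mode by a minimum-uncertainty state requires $\Phi_\vo\ll nS_\vo$, by Eq.~\eqref{product}, and so excludes the fields at which the squeezing is best.

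On the technical side, Lee-Yang zeros have recently been used to prove field-induced gaps in quantum spin systems \cite{RT}. Here they supply only the crude bounds \eqref{apriori} and \eqref{ward}. The sharp behavior comes from the phase invariance of the interaction.

Several questions remain open. The minimum in Eq.~\eqref{opt} is taken over the range \eqref{window}. We expect that still weaker fields do not lower it, but we have not proved this. Our constants depend on $\nu$, so the limit $\eta\to0$ at fixed $n$ needs a further idea. The same is true of the small lattices with $L\lesssim n^{1/6}$ at their optimal field.

The zero-free property was derived for an on-site interaction, and the proof does not extend as it stands to continuum potentials. For trapped gases, Secs.~\ref{s:zeros} and \ref{s:ineq} carry over with little change, but the propagator estimates would have to be redone near the edge of the cloud. It would also be interesting to find the full Wigner function of the condensate mode at the optimal field, where the curvature term suggests a non-Gaussian shape.

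\end{document}
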